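\documentclass[10pt,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Record stealthy hyperuniform point patterns across spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morse, Steinhardt, and Torquato [arXiv:2404.16819] argued that the densest packing of Fourier-space hard spheres, meaning the stealthy hyperuniform point pattern with the largest $\chi$, is a Bravais lattice in every dimension $d$. Crystals that surpass the best known lattices have since been found in $d=10$, $11$, $12$, and $20$. Here we construct crystals of identical particles that set new records for $\chi$ in $d=13$, $14$, $17$, $18$, $19$, $27$, $28$, $29$, and $30$. The main tool is a Fourier-space counterpart of the antipode construction of sphere packings. Applied to the Leech lattice and the $27$ lines configuration, it gives a crystal in $d=18$ whose $\chi$ is $55\%$ above that of the best known lattice. Its Fourier-space packing fraction is $49\%$ above the packing fraction of the densest known real-space packing, and we show that it is not the formal dual of any packing.
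\end{abstract}

\maketitle

\section{Introduction}

A point pattern is hyperuniform when its structure factor $S(\bv{k})$ vanishes in the long-wavelength limit~\cite{TS03}. It is stealthy when $S(\bv{k})$ vanishes identically for $0<|\bv{k}|<K$. This exclusion region plays the part of a hard core in Fourier space, and the parameter $\chi\propto K^d/\rho$, where $\rho$ is the number density, plays the part of a packing fraction~\cite{TZS15}. The analog of the sphere packing problem is to find the largest possible value $\chi_{\max}$ in each dimension $d$.

Among Bravais lattices, the optimum is the dual of the densest real-space lattice packing. Morse, Steinhardt, and Torquato~\cite{MST24} argued that no other pattern does better, and tabulated the resulting values of $\chi$ for $d\le48$. Cohen, Cohn, and Viazovska~\cite{CCV26} proved this conclusion in $d=8$ and $24$, but identified a gap in the general argument: the basis of a crystal can extinguish the shortest Bragg peaks of the underlying lattice. They conjectured that lattices are suboptimal in all high dimensions. They also found a crystal in $d=20$ that beats the best known lattice by $5\%$, as a formal dual of Vardy's packing~\cite{Vardy95}. Park~\cite{Park26} then used a Hadamard matrix to beat the best known lattices in $d=10$, $11$, and $12$, by up to $30\%$. To our knowledge, the record in every other dimension has remained with a Bravais lattice.

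We raise the record in nine further dimensions. The main result is that $\chi_{\max}$ is at least as large as the values in Table~\ref{tab:main}, each of which is attained by an explicit crystal of identical particles. The bounds are unconditional and their proofs need no computer. The comparison is with the best \emph{known} lattices. The densest lattice has not been determined in any of these dimensions, so we do not claim a separation from all lattices.

\begin{table}[b]
\caption{Lower bounds proved in this work. The Fourier-space center density $\delta$ is defined in Eq.~\eqref{eq:delta} and is proportional to $\chi$ at fixed $d$. The lattice columns refer to the dual of the densest known lattice packing~\cite{NS,SPLAG}.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{clcccccc}
 & \multicolumn{3}{c}{This work} & \multicolumn{2}{c}{Best known lattice} & & \\
$d$ & $\delta$ (exact) & $\delta$ & $\chi$ & $\delta$ & $\chi$ & Ratio & Eq.\\
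\hline
13 & $1/24$ & 0.04167 & 11.95 & 0.03208 & 9.20 & 1.299 & \eqref{eq:d13}\\
14 & $1/24$ & 0.04167 & 14.61 & 0.03608 & 12.65 & 1.155 & \eqref{eq:d13}\\
17 & $(37/48)^{17/2}/\sqrt3$ & 0.06318 & 34.34 & 0.06250 & 33.97 & 1.011 & \eqref{eq:d17}\\
18 & $(5/6)^9/\sqrt3$ & 0.11189 & 66.93 & 0.07217 & 43.17 & 1.550 & \eqref{eq:d18}\\
19 & $(5/6)^9\sqrt{5/24}$ & 0.08846 & 56.90 & 0.08839 & 56.85 & 1.0008 & \eqref{eq:d19}\\
27 & $1/\sqrt2$ & 0.70711 & 392 & 0.57735 & 320 & 1.225 & \eqref{eq:d27}\\
28 & $1$ & 1 & 502 & 0.66667 & 334 & 1.500 & \eqref{eq:d28}\\
29 & $\sqrt{2/3}$ & 0.81650 & 365 & 0.57735 & 258 & 1.414 & \eqref{eq:d29}\\
30 & $1$ & 1 & 392 & 0.65838 & 258 & 1.519 & \eqref{eq:d28}\\
\end{tabular}
\end{ruledtabular}
\end{table}

We use three mechanisms for extinguishing Bragg peaks. After fixing definitions in Sec.~\ref{sec:defs}, we develop the first in Sec.~\ref{sec:leech}, where projections of the Leech lattice give $d=17$--$19$. In Sec.~\ref{sec:hadamard}, we carry Park's pattern to $d=13$ and $14$ with no loss in center density. In Sec.~\ref{sec:codes}, interference between a binary code and its dual gives $d=27$--$30$. We compare with real-space packings in Sec.~\ref{sec:real} and list open questions in Sec.~\ref{sec:conclusions}.

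\section{Definitions}
\label{sec:defs}

To remove factors of $2\pi$, we write $\bv{k}=2\pi\bv{q}$, $K=2\pi\kappa$, and $e(t)=\exp(2\pi i t)$. The \emph{norm} of a vector is its squared length, $\bv{e}_l$ is a coordinate vector, and $\bv{1}$ is the all-ones vector. The dual of a Bravais lattice $L$ is $L^*=\{\bv{x}:\bv{x}\cdot\bv{q}\in\Z\text{ for all }\bv{q}\in L\}$, and $v_L$ is the volume of a fundamental cell of $L$.

A crystal with reciprocal lattice $L$ and basis $\bv{x}_1,\dots,\bv{x}_N$ is the union of $N$ distinct cosets $\bv{x}_a+L^*$. Its number density is $\rho=Nv_L$. Its structure factor consists of Bragg peaks at the points $\bv{q}\in L$, with intensities proportional to $|A(\bv{q})|^2$, where
\begin{equation}
A(\bv{q})=\sum_{a=1}^N e(\bv{q}\cdot\bv{x}_a).
\end{equation}
We say that the crystal has \emph{gap} $\kappa$ if $A(\bv{q})=0$ for all $\bv{q}\in L$ with $0<|\bv{q}|<\kappa$. Its Fourier-space center density~\cite{Park26} and its value of $\chi$~\cite{TZS15,MST24} are then
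\begin{equation}
\delta=\frac{(\kappa/2)^d}{\rho},\qquad
\chi=\frac{v_d\kappa^d}{2d\rho}=\frac{2^{d-1}v_d}{d}\,\delta ,
\label{eq:delta}
\end{equation}
where $v_d$ is the volume of the unit ball. For $N=1$, the largest $\delta$ is the usual center density of the sphere packing $L$. We write $\delta_{\max}(d)$ for the supremum over all stealthy patterns.

We will twice use the following \emph{stacking rule}. Let a crystal have gap $\kappa$, and let $0<r\le3\kappa^2/4$. Suppose that there are real numbers $t_1,\dots,t_N$ with
\begin{equation}
\sum_{a=1}^N e(\bv{q}\cdot\bv{x}_a+t_a)=0
\qquad\text{for all }\bv{q}\in L\text{ with }|\bv{q}|^2<r,
\label{eq:stackhyp}
\end{equation}
including $\bv{q}=0$. Then there is a crystal in dimension $d+1$ with
\begin{equation}
\delta'=\frac{\kappa}{2\sqrt{\kappa^2-r}}\,\delta .
\label{eq:stack}
\end{equation}
To see this, set $h=\sqrt{\kappa^2-r}$ and take the reciprocal lattice $L\times h\Z$ with basis $(\bv{x}_a,t_a/h)$. The density is $h\rho$, and the amplitude at $(\bv{q},mh)$ is $\sum_a e(\bv{q}\cdot\bv{x}_a+mt_a)$. A wavevector shorter than $\kappa$ has $|m|\le1$, because $4h^2\ge\kappa^2$. For $m=0$ its amplitude vanishes by the original gap. For $m=\pm1$ we have $|\bv{q}|^2<r$, and it vanishes by Eq.~\eqref{eq:stackhyp} or its complex conjugate. The gap is therefore still $\kappa$, which gives Eq.~\eqref{eq:stack}.

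\section{Stealthy configurations from the Leech lattice}
\label{sec:leech}

The antipode construction of Conway and Sloane~\cite{CS96} makes a sphere packing by projecting those points of a lattice whose perpendicular component lies in a set of small diameter. The packing behind the $d=20$ example of Ref.~\cite{CCV26} is of this type. We use the same projection, but ask instead that the \emph{Fourier transform} of the selecting set be supported near the origin.

Let $\Lambda=\Lambda^*$ be a self-dual lattice of minimal norm $\mu$. Let $U$ be a subspace spanned by vectors of $\Lambda$, and let $V=U^\perp$ have dimension $d$. Denote the orthogonal projections by $\pi_U$ and $\pi_V$, and put $\Gamma=\Lambda\cap U$ and $\Gamma'=\Lambda\cap V$. A vector of $U$ has integer products with $\pi_U\Lambda$ exactly when it lies in $\Lambda^*=\Lambda$. Hence $\pi_U\Lambda=\Gamma^*$, and likewise $\pi_V\Lambda=\Gamma'^*$. The projections give isomorphisms
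\begin{equation}
\Gamma^*/\Gamma\;\cong\;\Lambda/(\Gamma\oplus\Gamma')\;\cong\;\Gamma'^*/\Gamma' .
\label{eq:glue}
\end{equation}
If $D$ is the order of this group, then $L=\Gamma'^*$ has $v_L=D^{-1/2}$.

For a nonempty subset $Y\subset\Gamma^*/\Gamma$, define
\begin{equation}
X=\{\pi_V\boldsymbol\lambda:\ \boldsymbol\lambda\in\Lambda,\ \pi_U\boldsymbol\lambda+\Gamma\in Y\},
\qquad
\widehat Y(\bv{p})=\sum_{\bv{y}\in Y}e(\bv{p}\cdot\bv{y})\quad(\bv{p}\in\Gamma^*/\Gamma).
\end{equation}
By Eq.~\eqref{eq:glue}, $X$ consists of $|Y|$ distinct cosets of $\Gamma'$. It is thus a crystal with reciprocal lattice $L$ and density $|Y|/\sqrt D$. For $\boldsymbol\nu,\boldsymbol\lambda\in\Lambda$, the sum $\pi_U\boldsymbol\nu\cdot\pi_U\boldsymbol\lambda+\pi_V\boldsymbol\nu\cdot\pi_V\boldsymbol\lambda$ is an integer, so
\begin{equation}
A(\pi_V\boldsymbol\nu)=\overline{\widehat Y(\pi_U\boldsymbol\nu)} .
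\label{eq:amp}
\end{equation}

Now suppose that every class with $\widehat Y(\bv{p})\neq0$ contains a vector of norm at most $\beta<\mu$. Let $\bv{q}=\pi_V\boldsymbol\nu$ be nonzero with $A(\bv{q})\ne0$. Adding an element of $\Gamma$ to $\boldsymbol\nu$ leaves $\bv{q}$ unchanged, so we may assume that $|\pi_U\boldsymbol\nu|^2\le\beta$. Since $\boldsymbol\nu\neq0$, it follows that $|\bv{q}|^2\ge\mu-\beta$. Therefore $X$ has gap $\sqrt{\mu-\beta}$, and
\begin{equation}
\delta_{\max}(d)\ \ge\ \frac{\sqrt D}{|Y|}\left(\frac{\mu-\beta}{4}\right)^{d/2}.
\label{eq:antipode}
\end{equation}
Taking $Y$ to be the whole group gives $\beta=0$ and returns a Bravais lattice. To do better we need a much smaller set whose transform is still concentrated on short vectors.

Such a set exists in the Leech lattice, for which $\mu=4$. We use its standard complex form~\cite[Chap.~7]{SPLAG}. Let $\omega=e(1/3)$, $\Eis=\Z[\omega]$, and $\theta=i\sqrt3$, so that $\Eis/\theta\Eis=\F_3$. Give $\mathbb{C}^{12}$ the real inner product $\bv{x}\cdot\bv{y}=\frac29\,\mathrm{Re}\sum_l x_l\bar y_l$. Then $\Lambda$ consists of the vectors
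\begin{equation}
m\bv{1}+\theta\bv{c}+3\bv{z},\qquad
m\in\{0,\pm1\},\quad \bv{z}\in\Eis^{12},\quad \textstyle\sum_l z_l\equiv m\pmod\theta ,
\end{equation}
where $\bv{c}$ runs over the extended ternary Golay code, which has minimum weight $6$. In particular, a lattice vector with at most five nonzero coordinates has $m=0$ and $\bv{c}=0$.

Take $U=\mathbb{C}^3$ to be the span of the first three coordinates, so that $d=18$. Then
\begin{equation}
\Gamma=\{3\bv{z}:\bv{z}\in\Eis^3,\ z_1+z_2+z_3\equiv0\ (\mathrm{mod}\ \theta)\},\qquad
\Gamma^*=\{\bv{x}\in\Eis^3: x_1\equiv x_2\equiv x_3\ (\mathrm{mod}\ \theta)\}.
\end{equation}
The second formula holds because the dual of $3\Eis^3$ is $\theta\Eis^3$, the lattice $\Gamma$ has index $3$ in $3\Eis^3$, and $(1,1,1)$ has integer products with $\Gamma$. Thus $D=3\cdot27\cdot3=243$. The rescaled lattice $\sqrt3\,\Gamma^*$ is $E_6$~\cite[Chap.~4]{SPLAG}. Its roots correspond to the set $\Rt$ of $72$ vectors of norm $2/3$ in $\Gamma^*$: the $54$ vectors $\pm(\omega^a,\omega^b,\omega^c)$ and the $18$ vectors $\pm\theta\omega^a\bv{e}_l$.

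Let $W$ consist of the $27$ vectors
\begin{equation}
(\omega^a,-\omega^b,0),\qquad(0,\omega^a,-\omega^b),\qquad(-\omega^b,0,\omega^a),\qquad a,b\in\{0,1,2\}.
\end{equation}
This is the classical configuration associated with the $27$ lines on a cubic surface. Reducing modulo $\theta$ shows that all differences of these vectors lie in $\Gamma^*$. We fix $\bv{w}_0\in W$ and take $Y=W-\bv{w}_0$. Differences within $W$ have norm at most $16/9$, and differences within $\Rt\cup\{0\}$ have norm at most $8/3$. Since $\Gamma$ has no nonzero vector of norm below $4$, the set $Y$ occupies $27$ distinct classes modulo $\Gamma$, and $\Rt$ occupies $72$ distinct nonzero classes.

For every $\bv{p}\in\Rt$, the product $\bv{p}\cdot\bv{w}$ takes the values $0$, $\frac13$, and $-\frac13$ on exactly $15$, $6$, and $6$ vectors $\bv{w}\in W$. The set $W$ is preserved by cyclic shifts and by multiplying any coordinate by $\omega$, and the claim is unchanged by $\bv{p}\to-\bv{p}$. It therefore suffices to check two cases. For $\bv{p}=(1,1,1)$, the product is $\frac29\mathrm{Re}(\omega^a-\omega^b)$, and each of the three families contributes the counts $5,2,2$. For $\bv{p}=(\theta,0,0)$, the second family contributes $9,0,0$, and the other two each contribute $3,3,3$. Hence
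\begin{equation}
|\widehat Y(\bv{p})|=|15+6\omega+6\bar\omega|=9\qquad(\bv{p}\in\Rt).
\end{equation}
Parseval's identity on $\Gamma^*/\Gamma$ gives $\sum_{\bv{p}}|\widehat Y(\bv{p})|^2=243\cdot27=6561$. The zero class and the classes of $\Rt$ already contribute
\begin{equation}
27^2+72\cdot9^2=6561 .
\label{eq:parseval}
\end{equation}
\emph{The transform $\widehat Y$ therefore vanishes on all $170$ remaining classes.} We may take $\beta=2/3$ in Eq.~\eqref{eq:antipode}, and we obtain a crystal with $\kappa^2=10/3$ and
\begin{equation}
\delta_{\max}(18)\ \ge\ \frac{\sqrt{243}}{27}\left(\frac56\right)^9=\frac{(5/6)^9}{\sqrt3}=0.11189\ldots
\label{eq:d18}
\end{equation}
The best known lattice gives $1/(8\sqrt3)$.

The margin is large enough to survive in both neighboring dimensions. For $d=17$, enlarge $U$ by the real line through $\bv{v}=3(\bv{e}_4-\bv{e}_5)\in\Lambda$, which has norm $4$. Lattice vectors in the enlarged space have at most five nonzero coordinates, so they form $\Gamma\oplus\Z\bv{v}$. The group in Eq.~\eqref{eq:glue} gains a factor $\Z/4$ generated by $\bv{v}/4$, and $D=972$. Use the set $Y\times\{0,\bv{v}/4\}$ of size $54$. Its second factor is the formally self-dual pair of Ref.~\cite{CKRS14}, whose transform at $m\bv{v}/4$ is $1+i^m$. This vanishes for $m=2$, and the other three classes contain vectors of norm at most $1/4$. Thus $\beta=2/3+1/4=11/12$, and
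\begin{equation}
\delta_{\max}(17)\ \ge\ \frac{(37/48)^{17/2}}{\sqrt3}=0.06318\ldots>\frac1{16}.
\label{eq:d17}
\end{equation}

For $d=19$, we stack the crystal of Eq.~\eqref{eq:d18}. We first check that every class of $\Gamma^*/\Gamma$ contains a vector with $\sum_l|x_l|^2\le9$, that is, of norm at most $2$. Modulo $3\Eis^3$, a vector of $\Gamma^*$ can be reduced so that either all coordinates are units $\epsilon=\pm\omega^a$, or each coordinate is $0$ or $\theta$ times a unit. Each such residue splits into three classes modulo $\Gamma$. If $x_1=\epsilon$, we reach all three by replacing $x_1$ with $\epsilon$, $-2\epsilon$, or $(1+3\omega)\epsilon$, and the sum is $3$, $6$, or $9$. If some $x_l=\theta\epsilon$, we reach them by multiplying $x_l$ by powers of $\omega$, and the sum stays at most $9$. The zero residue splits into the classes of $0$ and $\pm3\bv{e}_1$.

By the argument that led to Eq.~\eqref{eq:antipode}, every nonzero $\bv{q}\in L$ then has $|\bv{q}|^2\ge4-2=2$. So Eq.~\eqref{eq:stackhyp} with $r=2$ concerns only $\bv{q}=0$, and it holds for $t_a=a/27$. Equation~\eqref{eq:stack} multiplies $\delta$ by $\sqrt{5/8}$, giving
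\begin{equation}
\delta_{\max}(19)\ \ge\ \left(\frac56\right)^9\sqrt{\frac5{24}}=0.08846\ldots>\frac1{8\sqrt2}.
\label{eq:d19}
\end{equation}
The last inequality is equivalent to $16\cdot5^{19}=305\,175\,781\,250\,000>304\,679\,870\,005\,248=3\cdot6^{18}$.

\section{Stealthy configurations from a Hadamard matrix}
\label{sec:hadamard}

Let $\bv{h}_1,\dots,\bv{h}_{12}$ be the rows of a Hadamard matrix of order $12$, a matrix of signs with orthogonal rows and columns~\cite{Paley33}. Let $D_{12}$ be the lattice of integer vectors in $\R^{12}$ with even coordinate sum. Its vectors of norm $2$ are $\bv{u}=\epsilon\bv{e}_l+\epsilon'\bv{e}_{l'}$, where $l\ne l'$ and $\epsilon,\epsilon'=\pm1$. Since $e(\pm1/4)=\pm i$, orthogonality of the columns gives
\begin{equation}
\sum_{a=1}^{12}e(\bv{u}\cdot\bv{h}_a/4)=-\epsilon\epsilon'\sum_{a=1}^{12}h_{al}h_{al'}=0 .
\label{eq:roots}
\end{equation}
Up to scale and translation, the crystal with reciprocal lattice $D_{12}$ and basis $\bv{h}_a/4$ is Park's pattern in $d=12$~\cite{Park26}. We observe that the same twelve particles suffice for two larger reciprocal lattices of the same cell volume.

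Put $\bv{s}=\frac12\bv{1}\in\R^{12}$, so that $2\bv{s}\in D_{12}$. For $j=1$ or $2$, define
\begin{equation}
L_j=\Big\{(\bv{u},\bv{m}):\ \bv{m}\in\Z^j,\ \bv{u}\in D_{12}+\Big(\sum_l m_l\Big)\bv{s}\Big\}\subset\R^{12+j}.
\end{equation}
Both lattices have cell volume $2$. Take the basis $\bv{x}_a=(\bv{h}_a/4,\,a/12)$ for $j=1$, and $\bv{x}_a=(\bv{h}_a/4,\,a/12,\,0)$ for $j=2$. Any two rows agree in some position $l$ and differ in some position $l'$. The difference of the corresponding basis points has product $\pm\frac12$ with $\bv{e}_l+\bv{e}_{l'}\in L_j$, so the twelve cosets are distinct and $\rho=24$.

Consider a nonzero $(\bv{u},\bv{m})\in L_j$ of norm below $4$. If $\sum_lm_l$ were odd, we would have $|\bv{u}|^2\ge3$ and $|\bv{m}|^2\ge1$. So the sum is even, and both $|\bv{u}|^2$ and $|\bv{m}|^2$ are even integers. Either $|\bv{u}|^2=2$ and $\bv{m}=0$, in which case the amplitude vanishes by Eq.~\eqref{eq:roots}, or $\bv{u}=0$ and $\bv{m}=(\pm1,\pm1)$, in which case it is $\sum_ae(\pm a/12)=0$. The gap is $2$, and
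\begin{equation}
\delta_{\max}(13)\ge\frac1{24},\qquad\delta_{\max}(14)\ge\frac1{24}.
\label{eq:d13}
\end{equation}
The best known lattices give $1/(18\sqrt3)$ and $1/(16\sqrt3)$.

\section{Stealthy configurations from dual binary codes}
\label{sec:codes}

Vardy~\cite{Vardy99} used pairs of orthogonal codes to double the density of real-space packings in $d=27$--$30$. We now derive a Fourier-space version of this idea. The only input is the following known fact~\cite{GH97}: for $n=28$ and $n=30$, there is a linear code $C\subset\F_2^n$ of dimension $n/2$ such that $C$ and its dual $C^\perp$ both have only even weights and have minimum weight $8$. We regard codewords as vectors of zeros and ones. Poisson summation for such a code reads
\begin{equation}
\sum_{\bv{c}\in C}\Phi(\bv{c})=\sum_{\bv{c}\in C^\perp}\widetilde\Phi(\bv{c}),\qquad
\widetilde\Phi(\bv{c})=2^{-n/2}\sum_{\bv{b}\in\F_2^n}(-1)^{\bv{b}\cdot\bv{c}}\Phi(\bv{b}).
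\label{eq:poisson}
\end{equation}
The transform of a product over coordinates is the product of the transforms. On a single bit, the values $(1,\pm i)$ transform into $(1\pm i,1\mp i)/\sqrt2$. In other words,
\begin{equation}
f(c)=e(qc/2)\quad\Longrightarrow\quad\widetilde f(c)=e\big(q(\tfrac14-\tfrac c2)\big)\qquad\text{for }q=\pm\tfrac12 .
\label{eq:bit}
\end{equation}

Take the reciprocal lattice $L=\Z^n\cup(\Z+\frac12)^n$, with $v_L=\frac12$, and a basis made of two families,
\begin{equation}
\tfrac12\bv{c}\quad(\bv{c}\in C),\qquad\qquad
\tfrac14\bv{1}-\tfrac12\bv{c}+\bv{e}_1\quad(\bv{c}\in C^\perp).
\label{eq:twofam}
\end{equation}
These points are distinct modulo $\Z^n\supset L^*$, so $\rho=2^{n/2}$. Let $\bv{q}\in L$ with $0<|\bv{q}|^2<8$. If $\bv{q}$ has integer coordinates, then
\begin{equation}
A(\bv{q})=\sum_{\bv{c}\in C}(-1)^{\bv{q}\cdot\bv{c}}+i^{\,\bv{q}\cdot\bv{1}}\sum_{\bv{c}\in C^\perp}(-1)^{\bv{q}\cdot\bv{c}} .
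\end{equation}
The reduction of $\bv{q}$ modulo $2$ has weight below $8$. If it is nonzero, it lies in neither code and both sums vanish. If it is zero, then $\bv{q}=\pm2\bv{e}_l$ and the two terms cancel.

If $\bv{q}$ has half-integer coordinates, they all equal $\pm\frac12$, since otherwise $|\bv{q}|^2\ge n/4+2>8$. Equations~\eqref{eq:poisson} and~\eqref{eq:bit} then give
\begin{equation}
\sum_{\bv{c}\in C}e\big(\bv{q}\cdot\tfrac12\bv{c}\big)=\sum_{\bv{c}\in C^\perp}e\big(\bv{q}\cdot(\tfrac14\bv{1}-\tfrac12\bv{c})\big).
\end{equation}
The shift by $\bv{e}_1$ in Eq.~\eqref{eq:twofam} multiplies the right side by $-1$, so the two families again cancel. Thus $\kappa^2=8$, and
\begin{equation}
\delta_{\max}(28)\ge1,\qquad\delta_{\max}(30)\ge1 .
\label{eq:d28}
\end{equation}

For $d=29$, we stack the crystal with $n=28$. Each of the two codes has $2^{13}=8192$ cosets of odd weight, and at most $28+\binom{28}{3}=3304$ of them contain a vector of weight $1$ or $3$. There are therefore binary vectors $\bv{u}$ and $\bv{u}'$ at Hamming distance at least $5$ from $C^\perp$ and from $C$, respectively. Assign the phase $t=\frac12\bv{u}\cdot\bv{c}$ to the first family and $t=\frac12\bv{u}'\cdot\bv{c}$ to the second. A vector $\bv{q}\in L$ with $|\bv{q}|^2<5$ has integer coordinates, at most four of them odd. Hence $\bv{q}+\bv{u}\notin C^\perp$ and $\bv{q}+\bv{u}'\notin C$ modulo $2$, and each family contributes zero to Eq.~\eqref{eq:stackhyp}. With $r=5$, Eq.~\eqref{eq:stack} gives
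\begin{equation}
\delta_{\max}(29)\ge\sqrt{2/3}.
\label{eq:d29}
\end{equation}

For $d=27$, we merge two bits of the code with $n=28$ into one spatial coordinate. Write $\bv{c}=(\bv{c}',\bv{b})$, with $\bv{c}'$ of length $26$ and $\bv{b}=(b_1,b_2)$. Let $\gamma(\bv{b})=0,1,2,3$ for $\bv{b}=00,01,11,10$; this is the inverse of the Gray map~\cite{HKCSS94}. Take $L=[\Z^{26}\cup(\Z+\frac12)^{26}]\times\Z$ and the basis
\begin{equation}
\Big(\tfrac12\bv{c}'+b_1b_2\bv{e}_1,\ \tfrac14\gamma(\bv{b})\Big)\quad(\bv{c}\in C),\qquad
\Big(\tfrac14\bv{1}-\tfrac12\bv{c}'+(1+b_1b_2)\bv{e}_1,\ -\tfrac14\gamma(\bv{b})\Big)\quad(\bv{c}\in C^\perp).
\end{equation}
The points are distinct modulo $\Z^{27}$, so $\rho=2^{14}$. Let $\bv{q}=(\bv{q}',m)\in L$ with $0<|\bv{q}|^2<8$.

Suppose first that $\bv{q}'$ has integer coordinates. The function $i^{\pm m\gamma(\bv{b})}$ is a linear combination of characters $(-1)^{\bv{a}\cdot\bv{b}}$. Only $\bv{a}=00$ occurs when $m\equiv0\pmod4$, only $\bv{a}=11$ when $m\equiv2\pmod 4$, and only $\bv{a}=01$ and $10$ when $m$ is odd. In each case $\bv{a}$ has weight at most $m^2$, so the word $(\bv{q}'\bmod2,\bv{a})$ has weight below $8$. The sum over each family vanishes unless this word is zero. That happens only for $\bv{q}=(\pm2\bv{e}_l,0)$, where the two families cancel as before.

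Suppose next that $\bv{q}'$ has half-integer coordinates. Since $26/4+2>8$, they all equal $\pm\frac12$, and $|m|\le1$. Put $F_m(\bv{b})=(-1)^{b_1b_2}i^{m\gamma(\bv{b})}$. Listed in the order $\bv{b}=00,01,10,11$, its values are
\begin{equation}
F_0=(1,1,1,-1),\qquad F_{\pm1}=(1,\pm i,\mp i,1),
\end{equation}
from which $\widetilde F_m=F_{-m}$ for $|m|\le1$. The amplitude is
\begin{equation}
A(\bv{q})=\sum_{\bv{c}\in C}e\big(\bv{q}'\cdot\tfrac12\bv{c}'\big)F_m(\bv{b})
-\sum_{\bv{c}\in C^\perp}e\big(\bv{q}'\cdot(\tfrac14\bv{1}-\tfrac12\bv{c}')\big)F_{-m}(\bv{b}),
\end{equation}
which vanishes by Eqs.~\eqref{eq:poisson} and~\eqref{eq:bit}. Again $\kappa^2=8$, so
\begin{equation}
\delta_{\max}(27)\ge\frac{2^{27/2}}{2^{14}}=\frac1{\sqrt2}.
\label{eq:d27}
\end{equation}

\section{Comparison with real-space packings}
\label{sec:real}

Reference~\cite{MST24} asked whether the best packings in real space and in Fourier space correspond. In $d=27$, $28$, and $30$, our values of $\delta$ equal the center densities of Vardy's packings~\cite{Vardy99}. In $d=13$, $14$, $17$, and $18$, they exceed the center densities of the densest known real-space packings, lattice or not. These are $9/256$, $1/(16\sqrt3)$, $1/16$, and $(3/4)^9=0.07508\ldots$, respectively~\cite{NS,CohnTable,BE00}.

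The excess in $d=18$ is $49\%$, and its origin can be identified. With the same $\Gamma$ and $\beta$, the real-space antipode construction~\cite{CS96} gives Eq.~\eqref{eq:antipode} with $D/|Y|=9$ replaced by the size of a subset of $\Gamma^*$ whose differences all lie in $\Rt$. Such a subset has at most six elements. Seven would generate a copy of $A_6$ inside $E_6$, which is impossible because the ratio $7/3$ of their determinants is not a square. The Fourier-space problem thus gains a factor $9/6$ over its real-space counterpart.

In fact, our crystal has no formal dual in the sense of Refs.~\cite{CKRS14,CCV26}. A formal dual would be a periodic pattern $Q$ in which the fraction of points $\bv{x}$ with $\bv{x}+\bv{q}\in Q$ is $|A(\bv{q})/27|^2$ for $\bv{q}\in L$, and zero for $\bv{q}\notin L$. By Eqs.~\eqref{eq:amp}--\eqref{eq:parseval}, this fraction is $1$ on $\Gamma'$, is $1/9$ on $72$ other cosets of $\Gamma'$, and is zero elsewhere. So $Q$ would consist of $1+72/9=9$ cosets of $\Gamma'$. Through Eq.~\eqref{eq:glue}, these would give nine elements of $\Gamma^*/\Gamma\cong\F_3^5$ whose differences all lie in the classes of $\Rt$.

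Now $B(\bv{x},\bv{y})=3\,\bv{x}\cdot\bv{y}\bmod3$ is a bilinear form on $\Gamma^*/\Gamma$, and $B(\bv{p},\bv{p})=2$ for $\bv{p}\in\Rt$. Translate one of the nine elements to zero. The other eight then have Gram matrix $I+J$, where $J$ is the all-ones matrix. This matrix has rank at least $7$, which is impossible in a space of dimension $5$.

\section{Conclusions}
\label{sec:conclusions}

Exact cancellation of Bragg peaks by a basis raises the best known value of $\chi$ in $d=13$, $14$, $17$--$19$, and $27$--$30$. Together with Refs.~\cite{CCV26,Park26}, this brings to thirteen the number of dimensions in which a crystal surpasses every known Bravais lattice. The largest gain, in $d=18$, comes from a cancellation that has no formally dual real-space packing. Equation~\eqref{eq:antipode} reduces the search for more examples of this kind to a finite problem for each sublattice $\Gamma$: find a small subset of $\Gamma^*/\Gamma$ whose transform is supported on short vectors.

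Several questions remain. We have not shown that any of these crystals is optimal, and the conjecture of Ref.~\cite{CCV26} on high dimensions is untouched. A separation from \emph{all} lattices in the dimensions of Table~\ref{tab:main} requires better upper bounds on lattice packings. (Exact lattice optima for $d=10$--$12$ are quoted in Ref.~\cite{Mehra26}. Granting them, Park's patterns give such a separation in those dimensions. We do not use this.) Finally, we know of no crystal that beats the optimal lattice in any $d\le9$, where that lattice has been determined~\cite{SPLAG,DW25}.

\end{document}
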